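\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FPC}{\mathrm{FPC}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\val}{\operatorname{val}}
\newcommand{\name}{\operatorname{name}}
\newcommand{\ee}{\bar{e}}
\newcommand{\HH}{\mathcal{H}}

\title{A Short Proof of the Undefinability of\\ Approximation of 2-to-2 Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dawar and Moln\'ar~\cite{DM} proved that fixed-point logic with counting ($\FPC$) cannot separate the satisfiable $2$-to-$2$ games from those of value less than $\delta$, for any $\delta>0$ and a suitable fixed alphabet. Their proof rests on the soundness analysis of the $2$-to-$2$ theorem of Khot, Minzer and Safra, and hence on Grassmann expansion and parallel repetition. We give a short, self-contained proof that uses neither. The soundness of our games comes from one application of the Loomis--Whitney inequality. The method extends to simple unweighted instances of $2$-to-$2$ games and of unique games, which settles a question left open by Dawar and Moln\'ar.
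\end{abstract}

\section{Introduction}

Since the PCP theorem, many lower bounds on approximation have been obtained by reduction from label cover games, and restricting the constraints of the game tends to give sharper bounds. Khot~\cite{Khot02} conjectured that these games remain hard to approximate when a label at one end of an edge leaves only one or two choices at the other. The $2$-to-$2$ theorem of Khot, Minzer and Safra, obtained in part with Dinur and Kindler~\cite{KMS17,DKKMS,KMS18} and with a contribution of Barak, Kothari and Steurer~\cite{BKS}, shows that it is $\NP$-hard to tell nearly satisfiable $2$-to-$2$ games from those of arbitrarily small value. Its proof combines a smooth form of parallel repetition with a difficult theorem on expansion in the Grassmann graph.

That expansion theorem has since been given a shorter proof by Ellis, Kindler and Lifshitz~\cite{EKL}, and it remains central to the subject. Fei, Minzer and Wang~\cite{FMW} extend the Grassmann framework to $4$-to-$1$ games with perfect completeness. Recent preprints of OpenAI on the unique games conjecture~\cite{OAIUG} and on $2$-to-$1$ games with perfect completeness~\cite{OAI21} both take the expansion theorem as an input.

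A parallel line of work asks which gaps can be defined in \emph{fixed-point logic with counting} ($\FPC$), where lower bounds need no complexity assumption. It was begun by Atserias and Dawar~\cite{AD} and taken up for unique games by Tucker-Foltz~\cite{TF}. Dawar and Moln\'ar~\cite{DM} then showed that no $\FPC$ sentence separates satisfiable $2$-to-$2$ games from those of small value. They regularize the 3XOR instances of~\cite{AD}, express the reduction of Khot et al.\ as a first-order interpretation, approximate its weights by definable ones, and import its soundness analysis. We know of no other proof of their theorem.

In this paper we prove the theorem directly, soundness included. We use two standard facts about counting logic and the Loomis--Whitney inequality, and nothing from the theory of PCPs. The game is the familiar one in which a colouring is a vector-valued function $F$ on matrices, and an edge asks that $F(M+ag)+F(M)\in\{0,a\}$ for a rank-one matrix $ag$. The earlier analysis looks for a large structured set of matrices on which $F$ agrees with an affine function. We look only at the lines through a single random matrix $M$. On some of them $F$ often agrees with an affine function taking the value $F(M)$ at $M$. The Loomis--Whitney inequality shows that the slopes of these functions almost always obey the linear relations among the directions (Lemma~\ref{lem:key}). The slopes then form a partial assignment that fits many constraints of the underlying linear system, and we choose the system so that no such assignment exists.

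Lemma~\ref{lem:key} and its use in Lemma~\ref{lem:sound} are the new steps. The other ingredients have clear precedents. The rank-one test is that of~\cite{BKS}. Our identification of vertices follows the virtual tables of Khot and Safra~\cite{KS}, in a form close to the keys of~\cite{OAIUG}. The use of a coordinate on which the matrix vanishes comes from~\cite{KMS17}, and we borrow the word \emph{clean} from~\cite{OAIUG}. Decoding from the neighbours that agree with one vertex is a known idea in direct product testing~\cite{IKW}. The linear systems use the Hadamard predicate~\cite{ST,Chan}, and their local consistency is a width argument in the style of~\cite{BW,Sch}. The final pair of games is a construction of Cai--F\"urer--Immerman type~\cite{CFI}, as used in~\cite{AD,TF}.

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:reduction} constructs the games and bounds their value, and Section~\ref{sec:definable} turns them into indistinguishable pairs, which completes the proof. Some extensions are derived in Section~\ref{sec:conseq}.

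\section{Preliminaries}\label{sec:prelim}

\subsection{Label Cover Games}

A \emph{game} $G$ consists of a finite multigraph, a finite alphabet, and a binary relation on the alphabet for each edge. A \emph{colouring} $\chi$ maps vertices to the alphabet. It \emph{satisfies} an edge from $u$ to $u'$ if $(\chi(u),\chi(u'))$ is in the relation of that edge. The \emph{value} $\val(G)$ is the largest fraction of edges satisfied by a colouring. The game is \emph{$2$-to-$2$} if each relation gives every colour, on either side, exactly two partners. It is \emph{unique} if each relation is a bijection, and \emph{simple} if it has no parallel edges. All our games are unweighted and loopless.

Our alphabet is the space $K=\F^\ell$ of column vectors, of size $q=2^\ell$. For $a,c\in K$ with $a\neq0$, we use the symmetric $2$-to-$2$ relation
\[ R(a,c)=\{(y,y')\in K^2 \mid y+y'\in\{c,c+a\}\}. \]
Note that $R(a,c)=R(a,c+a)$.

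\subsection{Undefinability of Approximation}

As in~\cite{DM}, a game is a structure whose elements are its vertices and its edges. A unary relation marks the edges. For each possible relation $R$, a ternary relation holds the triples $(u,u',f)$ such that $f$ is an edge from $u$ to $u'$ with relation $R$. (In~\cite{DM} one relation may have several symbols. We fix one of them.) The problem $\mathrm{Gap2to2}_q(c,s)$ is \emph{$\FPC$ definable} if some $\FPC$ sentence is true in all $2$-to-$2$ games with $q$ colours and value at least $c$, and false in all those of value less than $s$. The same definition for unique games gives $\mathrm{GapUG}_q(c,s)$.

\paragraph*{Counting Width}
Write $\mathbb{A}\equiv_{C^k}\mathbb{B}$ if the two structures agree on all $k$-variable sentences of first-order logic with counting. We need two facts.
\begin{enumerate}
\item For every $\FPC$ sentence there is a $k$ such that the sentence does not distinguish $\equiv_{C^k}$-equivalent finite structures~\cite{Otto}.
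\item We have $\mathbb{A}\equiv_{C^k}\mathbb{B}$ if Duplicator wins the following game with $k$ pairs of pebbles~\cite{Hella}. In each round Spoiler picks up a pair, Duplicator names a bijection from $\mathbb{A}$ to $\mathbb{B}$, and Spoiler places the pair on an element and its image. Duplicator wins if the pebbles define a partial isomorphism after every round.
\end{enumerate}

\paragraph*{Local Consistency}
A game is \emph{$k$-consistent} if there is a nonempty family $\HH$ of partial colourings, closed under restriction, with two properties. Each $h\in\HH$ satisfies all edges with both ends in its domain. Each $h\in\HH$ defined on fewer than $k$ vertices can be extended within $\HH$ to any one further vertex.

\subsection{The Loomis--Whitney Inequality}

\begin{theorem}[Loomis--Whitney~\cite{LW}]\label{thm:lw}
Let $K$ be a finite set, $j\ge2$ and $B\subseteq K^j$. If, for each of the $j$ axes, at most $L$ lines parallel to that axis meet $B$, then $|B|^{j-1}\le L^j$.
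\end{theorem}

\section{The Reduction}\label{sec:reduction}

Our goal is the main theorem of~\cite{DM}.

\begin{theorem}\label{thm:main}
For every $\delta$ with $0<\delta<1$ there is a $q$ such that $\mathrm{Gap2to2}_q(1,\delta)$ is not $\FPC$ definable.
\end{theorem}

Fix $\epsilon$ with $0<\epsilon<1$. Choose in turn the least positive integers $d$, $\ell$ and $t$ such that, with $r=2^d-1$ and $q=2^\ell$,
\begin{equation}\label{eq:par}
\epsilon(\epsilon r-d)\ge3,\qquad
2^{(d+1)^2}\epsilon^{-2}q^{-1/d}\le\epsilon,\qquad
\bigl(1-2^{-\ell d-d^2}\bigr)^t\le\epsilon .
\end{equation}
These depend only on $\epsilon$. All matrices are over $\F$. Let $T$ be the set of the $r$ nonzero row vectors of length $d$, which we call \emph{types}. An $\ell\times d$ matrix of rank one is a product $av$ for a unique nonzero $a\in K$ and a unique $v\in T$.

\subsection{Hadamard systems}

A \emph{Hadamard system} has a finite set $X$ of Boolean variables, each with a type, and a nonempty finite set $E$ of \emph{blocks}. For each type $v$, a block $e$ specifies a variable $x_{e,v}$ of that type and a bit $b_{e,v}$. An assignment $s$ \emph{satisfies} $e$ if there is a column vector $\lambda\in\F^d$ with
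\begin{equation}\label{eq:block}
s(x_{e,v})+b_{e,v}=v\lambda
\end{equation}
for all $v\in T$. A partial assignment $s$ \emph{fits} $e$ if it is defined on at least $\epsilon r$ variables of $e$, and some $\lambda$ satisfies~\eqref{eq:block} whenever $s(x_{e,v})$ is defined. The \emph{incidence graph} joins each block to its variables.

\begin{definition}
A Hadamard system is \emph{sound} if no partial assignment fits more than an $\epsilon$ fraction of its blocks. It is \emph{$w$-acyclic} if every cycle of its incidence graph passes through more than $2w$ blocks.
\end{definition}

\begin{lemma}\label{lem:base}
For every $w$ there is a sound, $w$-acyclic Hadamard system.
\end{lemma}
\begin{proof}
We use the deletion method of Erd\H{o}s~\cite{Erdos}. Take $n$ variables of each type, so $m=rn$ in all. Form $2m$ blocks by choosing each $x_{e,v}$ independently and uniformly among the variables of type $v$. A block contains two given variables with probability at most $n^{-2}$. So the expected number of cycles through exactly $j$ blocks is at most $(2m)^jm^jn^{-2j}=(2r^2)^j$, which does not depend on $n$. For large $n$, some outcome therefore has at most $m$ cycles through at most $2w$ blocks. Delete $m$ blocks, including one from each of these cycles.

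Now choose the bits $b_{e,v}$ independently and uniformly. A fixed partial assignment fits a given block with probability at most $2^{d-\epsilon r}$, independently for different blocks. There are $3^m$ partial assignments and $2^m$ sets of blocks. Hence the system fails to be sound with probability at most $6^m2^{(d-\epsilon r)\epsilon m}\le(6/8)^m<1$, by~\eqref{eq:par}.
\end{proof}

\subsection{The 2-to-2 game}

Let $I$ be a Hadamard system. To a block $e$ and an $\ell\times d$ matrix $N$ we attach a \emph{name} and an \emph{offset} $\beta(e,N)\in K$:
\[
\begin{array}{l|cc}
 & \name(e,N) & \beta(e,N)\\ \hline
N=0 & 0 & 0\\
N=av\text{ of rank one} & (x_{e,v},a) & b_{e,v}\,a\\
N\text{ of rank at least two} & (e,N) & 0
\end{array}
\]
The idea is that if $s$ satisfies $e$ with vector $\lambda$, then $N\lambda+\beta(e,N)$ can be computed from $s$ and the name alone. Since a variable determines its type, the name always determines $N$. The game $G(I)$ has alphabet $K$ and is defined as follows.

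\medskip\noindent\textbf{Vertices}

Let $\ee=(e_1,\dots,e_t)\in E^t$, and let $M=(M_1\mid\dots\mid M_t)$ be an $\ell\times dt$ matrix, cut into $t$ parts of width $d$. Put
\[ [\ee,M]=\bigl(\name(e_1,M_1),\dots,\name(e_t,M_t)\bigr),\qquad \beta(\ee,M)=\sum_{i=1}^t\beta(e_i,M_i). \]
The vertices are the tuples $[\ee,M]$. Several pairs $(\ee,M)$ may \emph{represent} the same vertex.

\medskip\noindent\textbf{Constraints}

There is one edge for each quadruple $(\ee,M,a,g)$, where $a\in K$ is nonzero and $g$ is a nonzero row vector of length $dt$. It goes from $[\ee,M]$ to $[\ee,M+ag]$ and has the relation
\[ R\bigl(a,\ \beta(\ee,M)+\beta(\ee,M+ag)\bigr). \]
There are no loops, because a vertex determines its matrix.

\medskip
Given a colouring $\chi$, write $F_{\ee}(M)=\chi([\ee,M])+\beta(\ee,M)$. Then $\chi$ satisfies the edge $(\ee,M,a,g)$ exactly when
\begin{equation}\label{eq:test}
F_{\ee}(M+ag)+F_{\ee}(M)\in\{0,a\}.
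\end{equation}

\subsection{Popular slopes}

The next lemma takes the place of Grassmann expansion. It holds for an arbitrary function $F$ from $\ell\times d$ matrices to $K$. Call a pair $(v,\sigma)\in T\times\F$ \emph{popular} at $N$ if
\[ F(N+av)=F(N)+\sigma a\quad\text{for at least $\epsilon q$ vectors }a\in K. \]
Call $N$ \emph{coherent} if there is a $\lambda\in\F^d$ with $v\lambda=\sigma$ for every pair $(v,\sigma)$ that is popular at $N$.

\begin{lemma}\label{lem:key}
For every $F$, at most an $\epsilon$ fraction of the matrices $N$ are incoherent.
\end{lemma}
\begin{proof}
Let $S$ be the graph of $F$, that is, the set of $\ell\times(d+1)$ matrices $(N\mid F(N))$. For a nonzero row vector $p$ of length $d+1$, a \emph{$p$-line} is a set $\{P+ap\mid a\in K\}$ of such matrices. Call a line \emph{rich} if it contains at least $\epsilon q$ points of $S$. Thus $p=(v,\sigma)$ is popular at $N$ exactly when the $p$-line through $(N\mid F(N))$ is rich. Put $\omega=(0,\dots,0,1)$. As $F$ is a function, every $\omega$-line contains exactly one point of $S$.

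If $N$ is incoherent, the equations $v\lambda=\sigma$ given by its popular pairs have no solution, so $\omega$ is in the span of these pairs. Hence there are linearly independent popular pairs $p_1,\dots,p_j$ with sum $\omega$. Here $2\le j\le d+1$, as types are nonzero. There are at most $2^{(d+1)^2}$ possible sets $\{p_1,\dots,p_j\}$. By~\eqref{eq:par}, it suffices to fix one and show that all its members are popular at no more than an $\epsilon^{-2}q^{-1/d}$ fraction of the matrices.

Partition the $\ell\times(d+1)$ matrices into cosets
\[ Q=\{P+a_1p_1+\dots+a_jp_j\mid a_1,\dots,a_j\in K\}. \]
By independence, $(a_1,\dots,a_j)$ identifies $Q$ with $K^j$, and the $p_i$-lines in $Q$ are the lines parallel to the $i$th axis. Since $\omega=p_1+\dots+p_j$, the coset is also a disjoint union of $\omega$-lines, so $|S\cap Q|=q^{j-1}$. Therefore at most $q^{j-2}/\epsilon$ lines parallel to any one axis are rich. Let $B$ be the set of points of $S\cap Q$ whose $j$ axis-parallel lines are all rich. Theorem~\ref{thm:lw} and the identity $j(j-2)=(j-1)^2-1$ give
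\[ |B|\le\bigl(q^{j-2}/\epsilon\bigr)^{j/(j-1)}
   =\epsilon^{-j/(j-1)}\,q^{-1/(j-1)}\,q^{j-1}
   \le\epsilon^{-2}q^{-1/d}\,|S\cap Q|. \]
Summing over the cosets completes the proof.
\end{proof}

\subsection{Soundness}

\begin{lemma}\label{lem:sound}
If $I$ is sound, then $\val(G(I))\le6\epsilon$.
\end{lemma}
\begin{proof}
Fix a colouring $\chi$. Choose, independently and uniformly, $\ee$, $M$, a $d\times dt$ matrix $\Gamma=(\Gamma_1\mid\dots\mid\Gamma_t)$, a type $v$ and a vector $a\in K$. Put $g=v\Gamma$. Since $v\ne0$, the row $g$ is uniform, and it is independent of $\ee$, $M$ and $a$. If $a=0$ or $g=0$ then~\eqref{eq:test} holds trivially, and otherwise we have sampled a uniform edge. So it suffices to show that~\eqref{eq:test} holds with probability at most $6\epsilon$.

Say that $(v,\sigma)$ is popular for the triple $(\ee,M,\Gamma)$ if
\[ F_{\ee}(M+av\Gamma)=F_{\ee}(M)+\sigma a\quad\text{for at least $\epsilon q$ vectors }a\in K, \]
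and define coherence of the triple from its popular pairs as before. Call a coordinate $i$ \emph{clean} if $M_i=0$ and $\Gamma_i$ is the identity matrix. We show that each of the following events has probability at most $\epsilon$.

\medskip\noindent\emph{(1) The triple is incoherent.}
Fix $\ee$, $\Gamma$ and a matrix $M'$, and apply Lemma~\ref{lem:key} to the function $N\mapsto F_{\ee}(M'+N\Gamma)$. Its popular pairs at $N$ are those of the triple $(\ee,M'+N\Gamma,\Gamma)$. Now average over $M'$: if $M'$ and $N$ are independent and uniform, then $M'+N\Gamma$ is uniform.

\medskip\noindent\emph{(2) No coordinate is clean.}
The coordinates are clean independently, each with probability $2^{-\ell d-d^2}$, so the bound follows from~\eqref{eq:par}.

\medskip\noindent\emph{(3) The triple is coherent, some coordinate is clean, and at least $\epsilon r$ types occur in popular pairs.}
Condition on $M$ and $\Gamma$, let $i$ be the first clean coordinate, and condition also on the blocks $e_j$ with $j\ne i$. The remaining block $e=e_i$ is uniform in $E$. We construct a partial assignment $s$, not depending on $e$, that fits $e$ whenever the event occurs. The bound then follows from the soundness of $I$.

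Since $M_i=0$, the vector $y=F_{\ee}(M)$ does not depend on $e$. For $a\ne0$ and any type $v$, the $i$th part of $M+av\Gamma$ is $av$, with name $(x_{e,v},a)$ and offset $b_{e,v}a$. The names and offsets of the other parts depend only on $a$ and $v$, and $v$ is the type of $x_{e,v}$. So there is a function $H:X\times K\to K$, not depending on $e$, such that
\begin{equation}\label{eq:H}
F_{\ee}(M+av\Gamma)=H(x_{e,v},a)+b_{e,v}\,a .
\end{equation}
Setting $H(x,0)=y$ makes this true for $a=0$ as well. Let $s(x)$ be a bit such that $H(x,a)=y+s(x)a$ for at least $\epsilon q$ vectors $a$, and leave $s(x)$ undefined if there is no such bit. By~\eqref{eq:H}, $s(x_{e,v})$ is defined exactly when $v$ occurs in a popular pair, and then $(v,\,s(x_{e,v})+b_{e,v})$ is popular. In event (3), therefore, $s$ is defined on at least $\epsilon r$ variables of $e$, and coherence supplies a $\lambda$ satisfying~\eqref{eq:block} on all of them. That is, $s$ fits $e$.

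\medskip
If none of the three events occurs, fewer than $\epsilon r$ types occur in popular pairs, so the random type $v$ is one of them with probability less than $\epsilon$. If $v$ is not one of them, then~\eqref{eq:test} holds for fewer than $2\epsilon q$ vectors $a$. The total probability is at most $3\epsilon+\epsilon+2\epsilon$.
\end{proof}

\section{Definability}\label{sec:definable}

It remains to show that $\FPC$ cannot detect the low value. We do this by standard arguments, without an interpretation.

\subsection{Local consistency}

\begin{lemma}\label{lem:good}
Let $I$ be $w$-acyclic, with $w\ge1$. There is a family of partial assignments, called \emph{good}, which contains the empty assignment, is closed under restriction, and has the following properties. A good assignment satisfies each block whose variables it covers, and it has a good extension to any larger set of at most $w$ variables.
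\end{lemma}
\begin{proof}
A \emph{derivation} is a set $\rho\subseteq E\times T$ such that, for each block $e$, the types $v$ with $(e,v)\in\rho$ sum to zero. Its \emph{length} is the number of blocks occurring in it. Derivations form a vector space under symmetric difference, on which we have the linear maps
\[ \partial\rho=\sum_{(e,v)\in\rho}x_{e,v}\in\F^X,\qquad b(\rho)=\sum_{(e,v)\in\rho}b_{e,v}\in\F . \]
View the members of $\rho$ as edges of the incidence graph. Each block occurring in $\rho$ has degree at least $3$, since one or two distinct types cannot sum to zero. If $\rho$ has length $j\le2w$, these edges form a forest, which therefore has at least $j$ leaves. Each leaf is a variable that does not cancel, so $\partial\rho$ contains at least $j$ variables.

For $Z\subseteq X$ with $|Z|\le w$, let $D_Z$ be the set of derivations of length at most $w$ with $\partial\rho\in\F^Z$. The sum of two of them has length at most $2w$, and hence, by the previous paragraph, at most $|Z|$. So $D_Z$ is a subspace. For the same reason $\partial$ is injective on it. Regard an assignment $s$ on $Z$ as a linear functional on $\F^Z$, and call it good if $s(\partial\rho)=b(\rho)$ for all $\rho\in D_Z$.

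The empty assignment is good, and so are restrictions of good assignments. If a good $s$ covers $e$, the derivations $\{(e,v),(e,v'),(e,v+v')\}$ show that $v\mapsto s(x_{e,v})+b_{e,v}$ is linear, so $s$ satisfies $e$. Finally, let $s$ be good on $Z\subseteq Z'$, where $|Z'|\le w$. The functional $s$ on $\F^Z$ and the functional $\partial\rho\mapsto b(\rho)$ on $\partial D_{Z'}$ agree on the intersection of their domains, which is $\partial D_Z$. They therefore have a common extension to $\F^{Z'}$, and this is good.
\end{proof}

\begin{lemma}\label{lem:cons}
If $I$ is $w$-acyclic for $w=(k+1)tr$, then $G(I)$ is $k$-consistent.
\end{lemma}
\begin{proof}
Suppose that a partial assignment $s$ satisfies $e_1,\dots,e_t$, with vectors $\lambda_1,\dots,\lambda_t$. Put
\[ \chi_s([\ee,M])=\sum_{i=1}^t\bigl(M_i\lambda_i+\beta(e_i,M_i)\bigr). \]
The $i$th term is $0$ if the $i$th name is $0$, and $s(x)a$ if the name is $(x,a)$. If the name is $(e_i,M_i)$, the term is $M_i\lambda_i$, where $\lambda_i$ is determined by $s$ and $e_i$. So all representatives whose blocks $s$ satisfies give the vertex the same colour, and extending $s$ does not change it. For $\chi_s$ we have $F_{\ee}(M)=\sum_iM_i\lambda_i$. Cutting $g$ into parts $g_i$, the left side of~\eqref{eq:test} is then $a\sum_ig_i\lambda_i\in\{0,a\}$. Thus $\chi_s$ satisfies every edge with tuple $\ee$.

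Fix a representative of each vertex $u$, and let $Z(u)$ be the set of at most $tr$ variables in its blocks. Let $\HH$ consist of the restrictions $\chi_s|_Y$, where $Y$ is a set of at most $k$ vertices and $s$ is good with domain $\bigcup_{u\in Y}Z(u)$. The restriction and extension properties follow from Lemma~\ref{lem:good}. If an edge has both ends in $Y$, extend $s$ to a good assignment that also covers the $t$ blocks of that edge. By the first paragraph, $\chi_s$ satisfies it.
\end{proof}

\subsection{Indistinguishable games}

Let $G$ be a loopless game all of whose relations have the form $R(a,c)$. For $\theta\in\{0,1\}$ we define a game $G^\theta$. Its vertices are the pairs $(u,y)$, with $u$ a vertex of $G$ and $y\in K$. For each edge $f$ of $G$ from $u$ to $u'$ with relation $R(a,c)$, and all $y,y'\in K$, it has an edge $(f,y,y')$ from $(u,y)$ to $(u',y')$ with relation $R(a,\theta c+y+y')$.

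\begin{lemma}\label{lem:lift}
We have $\val(G^0)=1$ and $\val(G^1)\le\val(G)$. If $G$ is $2k$-consistent, then $G^0\equiv_{C^k}G^1$.
\end{lemma}
\begin{proof}
The colouring $(u,y)\mapsto y$ satisfies every edge of $G^0$. Given a colouring $\chi$ of $G^1$, choose $y_u\in K$ independently and uniformly for each $u$, and give $u$ the colour $\chi(u,y_u)+y_u$. This satisfies $f$ exactly when $\chi$ satisfies $(f,y_u,y_{u'})$. As $u\ne u'$, the expected fraction of edges satisfied in $G$ equals the fraction that $\chi$ satisfies in $G^1$.

Let $\HH$ witness $2k$-consistency. Say that $u$ \emph{underlies} $(u,y)$, and that the two ends of $f$ underlie $(f,y,y')$. For $h\in\HH$, the \emph{shift by $h$} is the partial map from $G^0$ to $G^1$ given by
\[ (u,y)\mapsto(u,y+h(u)),\qquad (f,y,y')\mapsto(f,y+h(u),y'+h(u')), \]
wherever $h$ is defined on the underlying vertices. It is injective and preserves incidence in both directions. It takes an edge with relation $R(a,y+y')$ to one with relation $R(a,c+y+y'+h(u)+h(u'))$. These relations are equal, because $h$ satisfies $f$. So the shift is a partial isomorphism.

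Duplicator maintains an $h\in\HH$, defined on just the vertices underlying the pebbled elements, such that each pebbled element of $G^0$ is paired with its shift by $h$. When Spoiler picks up a pair, she restricts $h$ accordingly, to at most $2k-2$ vertices. For each vertex or edge $o$ of $G$, she chooses an extension $h_o\in\HH$ to $o$ or to its two ends. She maps the elements with first component $o$ by the shift by $h_o$, which permutes them. Together these maps form a bijection. If Spoiler pebbles an element with first component $o$, she continues with $h_o$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $\epsilon=\delta/7$, and let $q$ be given by~\eqref{eq:par}. For any $k$, Lemma~\ref{lem:base} provides a sound system $I$ that is $w$-acyclic for $w=(2k+1)tr$. The game $G=G(I)$ has value at most $6\epsilon<\delta$ by Lemma~\ref{lem:sound}, and is $2k$-consistent by Lemma~\ref{lem:cons}. By Lemma~\ref{lem:lift}, $G^0$ and $G^1$ are $2$-to-$2$ games with $q$ colours such that
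\[ \val(G^0)=1,\qquad \val(G^1)<\delta,\qquad G^0\equiv_{C^k}G^1 . \]
Since $q$ does not depend on $k$, no $\FPC$ sentence defines $\mathrm{Gap2to2}_q(1,\delta)$. \qed

\medskip
From~\eqref{eq:par} we also read off $d=O(\log(2/\delta))$, and so $q=2^{O(\log^3(2/\delta))}$.

\section{Consequences}\label{sec:conseq}

The proof of the main theorem is now complete. For the extensions, we modify $G=G(I)$ before applying Lemma~\ref{lem:lift}. Suppose that a map from the vertices of a game $G'$ to those of $G$ takes each edge to an edge with the same relation. Composing partial colourings with this map shows that $G'$ is $k$-consistent whenever $G$ is.

\subsection{Simple Games and Unique Games}

Dawar and Moln\'ar ask whether their gaps hold for simple unweighted games. Random sparsification, in the spirit of~\cite{CST}, shows that they do.

\begin{theorem}
For every $\delta$ with $0<\delta<\frac12$ there is a $q$ such that neither $\mathrm{Gap2to2}_q(1,\delta)$ nor $\mathrm{GapUG}_q(\frac12,\delta)$ is $\FPC$ definable, even on simple games.
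\end{theorem}
\begin{proof}
Take $\epsilon=\delta/8$ and $G$ as above, with $\nu$ vertices. The game $G'$ has $n$ copies of each vertex. For each unordered pair of copies of distinct vertices $u,u'$, independently draw a uniform edge of $G$. If it joins $u$ and $u'$, join the two copies by an edge with the same relation. The expected number of edges is $n^2$. A fixed colouring of $G'$ satisfies at most $6\epsilon n^2$ edges in expectation, as one sees by colouring $G$ with a random copy of each vertex. By Hoeffding's inequality, each of these counts deviates by $\epsilon n^2$ with probability at most $2\exp(-2\epsilon^2n^2/\nu^2)$. There are only $q^{\nu n}$ colourings, so for large $n$ some outcome has $\val(G')\le7\epsilon/(1-\epsilon)<\delta$. The games $G'^0$ and $G'^1$ are simple, and Lemma~\ref{lem:lift} gives the first claim.

Each relation $R(a,c)$ is the union of two translations. Fix one of them for each relation, and substitute it throughout both games. This preserves $\equiv_{C^k}$ and does not increase the value of $G'^1$. In $G'^0$, the edges $(f,y,y')$ and $(f,y+a,y')$ receive the same translation, and the colouring $(u,y)\mapsto y$ satisfies exactly one of the two. So that game has value at least $\frac12$.
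\end{proof}

\subsection{Irregular Soundness}

The results of~\cite{DM} on vertex cover and graph colouring start from a variant of the value. Give each vertex a list of $j$ colours, and say that a set $Y$ of vertices is \emph{satisfied} if each edge inside $Y$ is satisfied by some choice from the lists at its ends. The \emph{$j$-irregular value} is the largest fraction of the vertices forming a satisfied set, over all choices of lists.

\begin{theorem}[{\cite{DM}}]
For every $j\ge1$ and $0<\delta<1$ there is a $q$ such that no $\FPC$ sentence separates the satisfiable $2$-to-$2$ games with $q$ colours from those of $j$-irregular value less than $\delta$.
\end{theorem}
\begin{proof}
Take $\epsilon<\delta^2/(7j^2)$ and $G$ as above, and note that $q\ge1/\epsilon$. Let $G'$ have the pairs $(\ee,M)$ as vertices, with a copy of each edge of $G$ between every two representatives of its ends. By Lemma~\ref{lem:lift}, we need only bound the density $\mu$ of a satisfied set $Y$ in $G'^1$.

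Let $U$ be the set of vertices $u$ of $G$ for which $Y$ has an element $((\ee,M),y)$ with $[\ee,M]=u$. For each $u\in U$, choose one such element and give $u$ its list, shifted by $y$. These lists satisfy $U$. At least a $\mu$ fraction of the pairs $(\ee,M)$ represent vertices of $U$. For fixed $g\ne0$, these pairs are partitioned into the lines $\{(\ee,M+ag)\mid a\in K\}$. By the Cauchy--Schwarz inequality, two uniform points of a uniform line both represent vertices of $U$ with probability at least $\mu^2$. Discarding $a=0$, at least a $\mu^2-1/q$ fraction of the edges of $G$ lie inside $U$. Choosing a random colour from each list gives $(\mu^2-1/q)/j^2\le6\epsilon$, so $\mu<\delta$.
\end{proof}

Each relation $R(a,c)$ is a disjoint union of copies of $K_{2,2}$, as the colouring reduction in~\cite[Section~5]{DM} requires. So the reductions given there can also start from our games.

\section{Conclusion}

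The undefinability of $2$-to-$2$ games does not need the global structure of non-expanding sets of matrices. It is enough that the popular slopes at a typical matrix are linearly consistent, and this follows from a count of axis-parallel lines.

Two directions seem worth pursuing. Lemma~\ref{lem:sound} uses nothing about the system except its soundness, so it is natural to try to combine it with $\NP$-hardness results for the Hadamard predicate~\cite{Chan} and shorten the proof of the $2$-to-$2$ theorem itself. One may also ask whether the same local decoding can replace Grassmann expansion in~\cite{OAIUG}, and raise the completeness of the definability gap for unique games from $\frac12$ to nearly $1$.

\end{document}
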